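\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\title{However the paper is folded, the number is an $S$-number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irrational number whose digits have linear complexity is a Liouville number, an $S$-number or a $T$-number, and it is not known whether the last case occurs. We exclude it for all numbers described by a chain of first order linear Mahler equations, chosen freely from a finite list. More generally, every value of such a chain at an algebraic point is algebraic, a $U$-number or an $S$-number, and in the last case we obtain a transcendence measure whose exponent has the optimal order in the degree. In particular, all paperfolding numbers are $S$-numbers. The main ingredient is a sharp zero estimate which does not require the equation to be the same at every step.
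\end{abstract}
\maketitle

\section{Introduction}

Mahler's classification sorts numbers according to how small integer polynomials can be at them. For $\xi\in\CC$ and $n\geq1$, let $w_n(\xi)$ be the supremum of the reals $w$ such that
\[0<|P(\xi)|<H(P)^{-w}\]
for infinitely many $P\in\ZZ[X]$ of degree at most $n$, where $H(P)$ is the largest modulus of a coefficient of $P$. A transcendental number $\xi$ is an \emph{$S$-number} if $w_n(\xi)=O(n)$, a \emph{$U$-number} if some $w_n(\xi)$ is infinite, and a \emph{$T$-number} otherwise. Liouville numbers are the real numbers with $w_1(\xi)=\infty$. Almost all numbers are $S$-numbers \cite[Ch.~3]{Bu}, but for a given number it is usually hard to rule out the class $T$.

A natural test case is given by numbers with simple digits. A word has \emph{linear complexity} if it contains $O(\ell)$ distinct blocks of length $\ell$. Adamczewski and Bugeaud \cite{AB07} deduced from the Subspace Theorem that an irrational number with such an expansion is transcendental, and later made this quantitative \cite{AB11}.

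\begin{theorem}[Adamczewski--Bugeaud]\label{thm:AB}
Let $\xi$ be an irrational real number whose expansion in an integer base has linear complexity. If $\xi$ is not a Liouville number, there is $c>0$ such that
\[w_n(\xi)\leq(2n)^{c(\log 3n)(\log\log 3n)}\qquad(n\geq1).\]
In particular, $\xi$ is an $S$-number or a $T$-number.
\end{theorem}

This leaves the following:

\begin{question}\label{q}
Is $\xi$ always an $S$-number?
\end{question}

For automatic numbers, a positive answer was conjectured by Becker, see \cite[Conjecture~4.1]{AB11}. The extensions of Theorem~\ref{thm:AB} to algebraic bases by Nguyen \cite{Ng} also leave the alternative between $S$ and $T$ open.

Sharper measures come from Mahler's method when the generating series satisfies one fixed functional equation. For an equation $f(z)=A(z)+B(z)f(z^q)$, values of $f$ were shown to be $S$-numbers by Galochkin \cite{Ga}; see also Miller \cite{Mi} and Becker-Landeck \cite{Be}. For a fixed linear equation of any order, Adamczewski and Faverjon \cite{AF} proved that no value is a $U$-number.

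Many classical words, however, come in uncountable families in which the rule changes from one step to the next. Fold a strip of paper in half again and again, choosing at step $k$ a direction $\varepsilon_k\in\{\pm1\}$. The creases form the \emph{paperfolding sequence}
\begin{equation}\label{eq:fold}
a_{2^k(2l+1)}=(-1)^l\varepsilon_k\qquad(k,l\geq0).
\end{equation}
Loxton and van der Poorten \cite{LvdP} extended Mahler's transcendence method to chains of varying equations, and Mend\`es France and van der Poorten \cite{MvdP} applied it to paperfolding. We work with the following version of their setting.

\begin{definition}\label{def:chain}
Let $K\subset\CC$ be a number field. A \emph{chain} over $K$ is a sequence $(f_k)_{k\geq0}$ of series in $\mathcal O_K[[z]]$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{it:growth} for some $c_0>0$ and all $i,k$, every conjugate of the coefficient of $z^i$ in $f_k$ has modulus at most $(i+2)^{c_0}$;
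\item for every $k$,
\[f_k(z)=A_k(z)+B_k(z)f_{k+1}(z^{q_k}),\]
where $q_k\geq2$ is an integer, $A_k,B_k\in K(z)$ have no pole in $|z|<1$, and $B_k\neq0$;
\item the triples $(A_k,B_k,q_k)$ take finitely many values.
\end{enumerate}
A \emph{limit series} of the chain is a coefficientwise limit of $f_k$ along a sequence of indices tending to infinity. The chain is \emph{degenerate} if one of its limit series is a rational function.
\end{definition}

Nothing is assumed about the order in which the triples occur. Our main result is that chains never produce $T$-numbers.

\begin{theorem}\label{thm:intro}
Let $(f_k)$ be a chain and let $x$ be an algebraic number with $0<|x|<1$. Then $f_0(x)$ is algebraic, a $U$-number or an $S$-number. If the chain is not degenerate, then $f_0(x)$ is algebraic or an $S$-number.
\end{theorem}

Theorem~\ref{thm:main} below is a more precise version, with a measure that is uniform in the degree and the height. We single out two consequences.

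\begin{corollary}\label{cor:fold}
Let $(a_i)_{i\geq1}$ be any paperfolding sequence. Then $\sum a_ix^i$ is an $S$-number for every algebraic $x$ with $0<|x|<1$. The same holds for the real number whose base-$b$ expansion is obtained from $(a_i)$ by replacing $\pm1$ with two distinct digits.
\end{corollary}

\begin{corollary}\label{cor:blocks}
Let $m_1<m_2<\cdots$ be positive integers such that the quotients $m_{k+1}/m_k$ are bounded integers. Let $\xi\in(0,1)$, and suppose that for every $k$ the base-$b$ expansion of $\xi$ is a concatenation of copies of two words of length $m_k$. Then $\xi$ is rational, a Liouville number or an $S$-number.
\end{corollary}

To our knowledge, for general folding directions or general blocks, the best previous bound for these real numbers was that of Theorem~\ref{thm:AB}. Further examples are given in Appendix~\ref{app}. We do not answer Question~\ref{q} in full: our argument covers neither systems of higher order nor blocks of unequal lengths.

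The arithmetic part of the proof follows Mahler's method, as in \cite{LvdP,Ga,Mi,Ni}. To reach an exponent linear in $n$, it needs a sharp bound for the order of contact of $f_k$ with an algebraic series $\alpha$. For a fixed equation, one can compare $\alpha(z)$ with the second approximation $A(z)+B(z)\alpha(z^q)$ of the same series; see \cite{Co} for an argument of this kind. In a chain, this substitution approximates a different series, and the comparison is lost.

We use rotations instead. For suitable $m$ and every $m$-th root of unity $\zeta$, the series $f_k(\zeta z)$ is an affine function of $f_k(z)$ over $\CC(z)$. If the contact is too high, $\alpha$ satisfies these relations exactly, and hence so do its conjugates. Two conjugates determine the affine maps, which therefore have degree much smaller than $m$. A descent then produces a long gap in a series closely related to $f_k$, and this is impossible for a nondegenerate chain.

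The article is organized as follows. Section~\ref{sec:chains} treats the approximation of chains by rational functions, and Section~\ref{sec:tools} recalls facts on heights. In Section~\ref{sec:results} we state the explicit results and deduce the corollaries. The descent is carried out in Section~\ref{sec:descent}. The zero estimate is proved in Section~\ref{sec:zero} and the transcendence measure in Section~\ref{sec:measure}.

\section{Some results on chains}\label{sec:chains}

Given a chain, we put $m_k=q_0\cdots q_{k-1}$, so that $m_0=1$, and $q=\max_k q_k$. We write $\ord$ for the order at $z=0$. For $\rho\in\CC(z)$, we denote by $\hgt\rho$ its degree, that is, its number of poles on $\mathbb P^1(\CC)$ counted with multiplicity.

\begin{lemma}\label{lem:iterate}
There is an integer $c_1\geq1$ such that, for all $k,j\geq0$ and $m=m_{k+j}/m_k$,
\begin{equation}\label{eq:iterate}
f_k(z)=A(z)+B(z)f_{k+j}(z^m)
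\end{equation}
with $A,B\in K(z)$, $B\neq0$ and $\hgt A,\ \hgt B\leq c_1m$.
\end{lemma}

\begin{proof}
Let $\Delta\geq1$ be an integer bounding the degrees of all $A_i$ and $B_i$. For $j=0$ take $(A,B)=(0,1)$. Passing from $j$ to $j+1$ replaces $(A,B)$ with
\begin{equation}\label{eq:recursion}
\bigl(A+B\,A_{k+j}(z^m),\ B\,B_{k+j}(z^m)\bigr)
\end{equation}
and at least doubles $m$. By induction, $\hgt B\leq\Delta m$ and $\hgt A\leq2\Delta m$.
\end{proof}

The next lemma is the only place where nondegeneracy is used.

\begin{lemma}\label{lem:rational}
If the chain is not degenerate, there is $\kappa\geq1$ such that
\[\ord(f_k-\rho)\leq\kappa(\hgt\rho+1)\]
for all $k\geq0$ and all $\rho\in\CC(z)$.
\end{lemma}

\begin{proof}
We first claim that there is an integer $\tau\geq1$ such that
\begin{equation}\label{eq:tau}
\ord(Qf_l-R)\leq\tau
\end{equation}
whenever $l\geq\tau$ and $Q,R\in\CC[z]$ have degree at most $2c_1+1$, with $Q\neq0$. Otherwise there is a sequence of triples $(l,Q,R)$ along which both $l$ and $\ord(Qf_l-R)$ tend to infinity. Normalize each pair $(Q,R)$ so that its largest coefficient has modulus $1$. By Definition~\ref{def:chain}\ref{it:growth}, we may pass to a subsequence along which $f_l$, $Q$ and $R$ converge coefficientwise, say to $g$, $Q_\infty$ and $R_\infty$. Then $Q_\infty g=R_\infty$ and $(Q_\infty,R_\infty)\neq(0,0)$. Hence $Q_\infty\neq0$ and $g$ is rational, a contradiction.

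Now let $N=\hgt\rho+1$. Take the least $j\geq\tau$ with $m=m_{k+j}/m_k\geq N$, so that $m\leq q^\tau N$. With $A,B$ as in \eqref{eq:iterate}, write $(\rho-A)/B=R/Q$, where $Q\neq0$ and $R$ are polynomials of degree at most $(2c_1+1)m$. Decompose
\[Q=\sum_{i=0}^{m-1}z^iQ_i(z^m),\qquad R=\sum_{i=0}^{m-1}z^iR_i(z^m),\]
and pick $i$ with $Q_i\neq0$. The terms of $Q(z)f_{k+j}(z^m)-R(z)$ with exponent congruent to $i$ modulo $m$ add up to $z^i(Q_if_{k+j}-R_i)(z^m)$. By \eqref{eq:tau}, one of them has exponent less than $(\tau+1)m$. Since
\[f_k-\rho=\frac BQ\bigl(Q(z)f_{k+j}(z^m)-R(z)\bigr),\]
we obtain $\ord(f_k-\rho)\leq(c_1+\tau+1)m\leq(c_1+\tau+1)q^\tau N$.
\end{proof}

\section{Toolbox on heights}\label{sec:tools}

We refer to \cite[Ch.~1]{BG} for the standard facts recalled in this section.

\subsection{Algebraic functions}
Let $\alpha$ be algebraic over $\CC(z)$ and let $P\in\CC[z,X]$ be irreducible with $P(z,\alpha)=0$. The absolute height of $\alpha$ is
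\[\hgt\alpha=\deg_zP/\deg_XP.\]
It is also the degree of the polar divisor of $\alpha$ in any finite extension $F$ of $\CC(z)$ containing $\alpha$, divided by $[F:\CC(z)]$. It extends the degree of rational functions, conjugates have the same height, and
\[\hgt(\alpha\pm\beta),\ \hgt(\alpha\beta^{\pm1})\leq\hgt\alpha+\hgt\beta\]
whenever these expressions are defined. If $\alpha\in\CC[[z]]$ is nonzero, it divides the nonzero polynomial $P(z,0)$ in $\CC[[z]]$. This gives Liouville's inequality
\begin{equation}\label{eq:liouvilleF}
\ord\alpha\leq[\CC(z,\alpha):\CC(z)]\,\hgt\alpha.
\end{equation}

\begin{lemma}\label{lem:root}
Let $P\in\CC[z,X]$ be irreducible, with $\deg_XP=n\geq1$ and $\deg_zP=s$. Let $f\in\CC[[z]]$ satisfy $T:=\ord P(z,f)>4ns$. Then $P$ has a root $\alpha\in\CC[[z]]$ with $\ord(f-\alpha)\geq T/2$.
\end{lemma}

\begin{proof}
If $T=\infty$, take $\alpha=f$. Otherwise put $P_X=\partial P/\partial X$. The resultant of $P$ and $P_X$ with respect to $X$ is a nonzero polynomial in $z$ of degree at most $2ns$, and it lies in the ideal $(P,P_X)$. Hence $\ord P_X(z,f)\leq2ns<T/2$. Hensel's lemma now gives a root $\alpha$ with $\ord(f-\alpha)\geq T-\ord P_X(z,f)$.
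\end{proof}

\subsection{Algebraic numbers}
Let $h$ be the absolute logarithmic Weil height. For a nonzero algebraic number $\gamma\in\CC$, Liouville's inequality reads
\begin{equation}\label{eq:liouvilleN}
\bigl|\log|\gamma|\bigr|\leq[\QQ(\gamma):\QQ]\,h(\gamma).
\end{equation}
If $R\in\ZZ[z,X]$ is nonzero, of degree at most $N$ in each variable, and $\|R\|$ is the sum of the moduli of its coefficients, then
\begin{equation}\label{eq:hpoly}
h(R(y,\beta))\leq\log\|R\|+Nh(y)+Nh(\beta).
\end{equation}

\begin{lemma}\label{lem:values}
Let $(f_k)$ be a chain over $K$ and let $x\in K$ with $0<|x|<1$. Then
\[f_0(x)=u_k+v_kf_k(x^{m_k}),\qquad v_k=\prod_{i<k}B_i(x^{m_i}),\]
where $u_k,v_k\in K$ have height $O(m_k)$.
\end{lemma}

\begin{proof}
The $f_k$ converge in the open unit disc, so the functional equations hold there. The numbers $A_i(x^{m_i})$ and $B_i(x^{m_i})$ have height $O(m_i)$. We conclude by the recursion \eqref{eq:recursion}, since $m_0+\cdots+m_{k-1}\leq m_k$.
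\end{proof}

\section{The main results and some applications}\label{sec:results}

\subsection{An explicit version of Theorem~\ref{thm:intro}}
A chain over $K$ is also a chain over any larger number field, so we may assume that $x\in K$. Theorem~\ref{thm:intro} is then contained in the following statement.

\begin{theorem}\label{thm:main}
Let $(f_k)$ be a chain over $K$, let $x\in K$ with $0<|x|<1$, and put $\xi=f_0(x)$.
\begin{enumerate}[label=(\alph*)]
\item If $B_k(x^{m_k})=0$ for some $k$, then $\xi\in K$.
\item If the chain is degenerate, then either $\xi\in K$, or $\xi$ is transcendental and $w_{[K:\QQ]}(\xi)=\infty$.
\item In all other cases there is $C>0$ such that, for all $n\geq1$, every nonzero $P\in\ZZ[X]$ of degree at most $n$ satisfies
\[\log|P(\xi)|\geq-Cn\bigl(\log H(P)+n^2\log2n\bigr).\]
In particular $w_n(\xi)\leq Cn$, and $\xi$ is an $S$-number.
\end{enumerate}
\end{theorem}

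Part (c) rests on the following zero estimate.

\begin{theorem}\label{thm:zero}
Let $(f_k)$ be a nondegenerate chain. There is $C_0>0$ such that
\[\ord P(z,f_k(z))\leq C_0\,n(s+n)\]
for all $k\geq0$, all $n,s\geq1$ and all nonzero $P\in\CC[z,X]$ with $\deg_XP\leq n$ and $\deg_zP\leq s$.
\end{theorem}

\begin{remark}
Every transcendental number satisfies $w_n(\xi)\geq(n-1)/2$, so the bound for $w_n$ in (c) is optimal up to the constant. By linear algebra, some $P$ as in Theorem~\ref{thm:zero} has $\ord P(z,f_k)\geq ns$, so that estimate is optimal up to the constant for $s\geq n$.
\end{remark}

\subsection{Paperfolding: proof of Corollary~\ref{cor:fold}}
Let $f_k$ be the generating series of the paperfolding sequence with directions $\varepsilon_k,\varepsilon_{k+1},\ldots$ By \eqref{eq:fold},
\[f_k(z)=\frac{\varepsilon_kz}{1+z^2}+f_{k+1}(z^2).\]
Thus $(f_k)$ is a chain with $B_k=1$. By compactness of the set of sign sequences, every limit series is again the generating series of a paperfolding sequence.

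If a rational series has finitely many distinct coefficients, they are ultimately periodic, since they satisfy a linear recurrence. No paperfolding sequence is ultimately periodic. Indeed, if $p=2^ku$ with $u$ odd, then \eqref{eq:fold} gives $a_{i+2p}=-a_i$ for every odd multiple $i$ of $2^k$. Hence the chain is not degenerate, and Theorem~\ref{thm:main}(c) applies.

The real number in the second assertion has the form $r+r'f_0(1/b)$ with $r,r'\in\QQ$ and $r'\neq0$. Such a substitution does not change the exponents $w_n$.\qed

\subsection{Words made of two blocks: proof of Corollary~\ref{cor:blocks}}
We may assume that $\xi=\sum_{i\geq0}a_ib^{-i-1}$ is irrational and that $m_1\geq2$. Then the two words $U_k,V_k$ of length $m_k$ are distinct and both are used. Put $m_0=1$, $q_k=m_{k+1}/m_k$ and $f_0=\sum a_iz^i$. For $k\geq1$, cut the expansion into blocks of length $m_k$, numbered from $0$. Let the coefficient of $z^l$ in $f_k$ be $0$ if block $l$ is $U_k$, and $1$ if it is $V_k$.

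The words $U_{k+1}$ and $V_{k+1}$ correspond to two distinct strings of $q_k$ consecutive coefficients of $f_k$. If $p_k$ and $\tilde p_k$ are the generating polynomials of these strings, then
\[f_k(z)=\frac{p_k(z)}{1-z^{q_k}}+\bigl(\tilde p_k(z)-p_k(z)\bigr)f_{k+1}(z^{q_k}).\]
Only finitely many such equations occur, so $(f_k)$ is a chain over $\QQ$. Since $\xi=f_0(1/b)/b$, Theorem~\ref{thm:main} gives the result.\qed

\section{A key tool: descent along rotations}\label{sec:descent}

Let $m\geq2$ and let $\mu_m$ be the group of $m$-th roots of unity. For $A,B\in\CC(z)$ with $B\neq0$, and $\zeta\in\mu_m$, set
\begin{equation}\label{eq:cocycle}
B^{\zeta}(z)=\frac{B(\zeta z)}{B(z)},\qquad A^{\zeta}(z)=A(\zeta z)-B^{\zeta}(z)A(z).
\end{equation}
Then $\ord B^\zeta=0$, and every series of the form $f=A+B\,g(z^m)$ satisfies
\begin{equation}\label{eq:rotation}
f(\zeta z)=A^\zeta(z)+B^\zeta(z)f(z).
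\end{equation}
We show that, if all these affine maps have small degree, then they become linear with constant coefficients after a change of variable of small degree. The point is that the bounds do not depend on $m$.

\begin{proposition}\label{prop:descent}
Suppose that $\hgt A^\zeta\leq\delta$ and $\hgt B^\zeta\leq\delta$ for all $\zeta\in\mu_m$. Then there are $e\in\ZZ$ and $U,V\in\CC(z)$ with
\[V(0)=1,\qquad\hgt V\leq2\delta,\qquad\hgt U\leq8\delta,\]
such that $B/V$ and $(A-U)/V$ belong to $z^e\CC(z^m)$.
\end{proposition}

\begin{proof}
The letter $O$ denotes an orbit of $\mu_m$ in $\CC^*$, and $\ord_p$ is the order at $p$. All sums below have finitely many nonzero terms.

\smallskip
\emph{Step 1: construction of $V$.}
In each orbit choose a point $p_O$ minimizing $\sum_{p\in O}|\ord_pB-\ord_{p_O}B|$. The minimum is at most the average over the $m$ possible choices. Since $\ord_pB^\zeta=\ord_{\zeta p}B-\ord_pB$, we get
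\[\sum_O\sum_{p\in O}|\ord_pB-\ord_{p_O}B|\leq\frac1m\sum_{\zeta\in\mu_m}\sum_{p\in\CC^*}|\ord_pB^\zeta|\leq2\delta.\]
Put
\[V=\prod_O\prod_{p\in O}(1-z/p)^{\ord_pB-\ord_{p_O}B}.\]
Then $V(0)=1$ and $\hgt V\leq2\delta$. The order of $B/V$ is constant on every orbit, so $B/V\in z^e\CC(z^m)$ for some integer $e$. In particular $B^\zeta=\zeta^eV(\zeta z)/V(z)$.

\smallskip
\emph{Step 2: construction of $U$.}
Let $\mu_m$ act on $\CC(z)$ by $(\zeta*R)(z)=\zeta^{-e}R(\zeta z)$. The fixed elements form $z^e\CC(z^m)$. For $G=A/V$, formula \eqref{eq:cocycle} gives
\begin{equation}\label{eq:G}
\zeta*G-G=\zeta^{-e}\frac{A^\zeta(z)}{V(\zeta z)},\qquad\text{hence}\qquad\hgt(\zeta*G-G)\leq3\delta.
\end{equation}
Write the partial fraction decomposition $G=\Lambda+\sum_{p\in\CC^*}\Pi_p$, where $\Lambda\in\CC[z,z^{-1}]$ and $\Pi_p$ is a polynomial in $1/(z-p)$ without constant term. The degree of a rational function is the sum of the degrees of these parts. The parts of $\zeta*G-G$ are $\zeta*\Lambda-\Lambda$ and, at $p$, the function $\zeta*\Pi_{\zeta p}-\Pi_p$.

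For two points $p$ and $p'=\zeta p$ of the same orbit, put $\nu(p,p')=\hgt(\zeta*\Pi_{p'}-\Pi_p)$. Summing \eqref{eq:G} over $\zeta$ gives
\[\sum_O\sum_{p,p'\in O}\nu(p,p')\leq3\delta m.\]
Choosing $p'_O\in O$ so as to minimize $\sum_{p\in O}\nu(p,p'_O)$, we therefore have
\[\sum_O\sum_{p\in O}\nu(p,p'_O)\leq3\delta.\]
Let $\Lambda_e$ be the sum of the terms of $\Lambda$ whose exponent is congruent to $e$ modulo $m$, and set
\[G_0=\Lambda_e+\sum_O\sum_{\zeta\in\mu_m}\zeta*\Pi_{p'_O}.\]
This function is fixed by the action, so $G_0\in z^e\CC(z^m)$.

The part of $G-G_0$ at $p\in O$ has degree $\nu(p,p'_O)$. Its Laurent part $\Lambda-\Lambda_e$ involves the same monomials as $\zeta*\Lambda-\Lambda$ for a primitive $\zeta$, so it has degree at most $3\delta$. Thus $\hgt(G-G_0)\leq6\delta$. The function $U=V(G-G_0)$ satisfies $\hgt U\leq8\delta$ and $(A-U)/V=G_0$.
\end{proof}

\begin{corollary}\label{cor:large}
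Let $(f_k)$ be a nondegenerate chain, let $\kappa$ be as in Lemma~\ref{lem:rational}, and let $A,B,m$ be as in \eqref{eq:iterate}, with $m\geq2$. If $\delta\geq1$ bounds $\hgt A^\zeta$ and $\hgt B^\zeta$ for all $\zeta\in\mu_m$, then
\[m\leq28\kappa^2\delta.\]
\end{corollary}

\begin{proof}
Take $e,U,V$ from Proposition~\ref{prop:descent}. By \eqref{eq:iterate}, the Laurent series $(f_k-U)/V$ lies in $z^e\CC((z^m))$. By Lemma~\ref{lem:rational} it is nonzero, and its first term $cz^t$ satisfies
\[-8\delta\leq t=\ord(f_k-U)\leq\kappa(8\delta+1)\leq9\kappa\delta.\]
All its other terms have exponent at least $t+m$. Hence $\rho=U+cz^tV$ satisfies
\[\hgt\rho\leq10\delta+|t|\leq19\kappa\delta,\qquad\ord(f_k-\rho)\geq m-8\delta.\]
A second application of Lemma~\ref{lem:rational} gives $m\leq8\delta+\kappa(19\kappa\delta+1)\leq28\kappa^2\delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:zero}}\label{sec:zero}

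Write $f=f_k$, and set
\[M=169\kappa^2,\qquad C_1=4+12c_1qM.\]
We claim that every irreducible $P\in\CC[z,X]$ with $\deg_XP=n\geq1$ and $\deg_zP=s\geq0$ satisfies
\begin{equation}\label{eq:irreducible}
\ord P(z,f)\leq C_1n(s+n).
\end{equation}
This implies the theorem with $C_0=C_1+1$. Indeed, orders and partial degrees are additive over irreducible factors, and a factor independent of $X$ contributes at most its degree.

Put $\eta=1+s/n$, so that $n(s+n)=n^2\eta$, and suppose that \eqref{eq:irreducible} fails. By Lemma~\ref{lem:root}, $P$ has a root $\alpha\in\CC[[z]]$ with
\begin{equation}\label{eq:contact}
\ord(f-\alpha)>(2+6c_1qM)\,n^2\eta,\qquad\hgt\alpha=s/n\leq\eta.
\end{equation}
We distinguish two cases.

\subsubsection*{Case (1): $n=1$}
Here $\alpha$ is a rational function and $\hgt\alpha+1=\eta$. Since $M\geq\kappa$, inequality \eqref{eq:contact} contradicts Lemma~\ref{lem:rational}.

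\subsubsection*{Case (2): $n\geq2$}
Take the least $j$ with $m=m_{k+j}/m_k\geq M\eta$, so that $m\leq qM\eta$. Let $A,B$ be as in \eqref{eq:iterate}. For $\zeta\in\mu_m$, consider
\[\gamma=\alpha(\zeta z)-A^\zeta(z)-B^\zeta(z)\alpha(z).\]
By \eqref{eq:rotation} we also have $\gamma=(\alpha-f)(\zeta z)-B^\zeta(z)(\alpha-f)(z)$. Thus $\gamma$ is a power series and $\ord\gamma\geq\ord(f-\alpha)$.

On the other hand, $\alpha(\zeta z)$ is a root of the irreducible polynomial $P(\zeta z,X)$, so it has degree $n$ and height $s/n$. By \eqref{eq:cocycle}, $\hgt B^\zeta\leq2c_1m$ and $\hgt A^\zeta\leq4c_1m$. Hence $\gamma$ has degree at most $n^2$ over $\CC(z)$, and
\[\hgt\gamma\leq2\eta+6c_1m\leq(2+6c_1qM)\eta.\]
Comparing \eqref{eq:contact} with \eqref{eq:liouvilleF}, we conclude that $\gamma=0$.

It follows that the polynomial $P(\zeta z,A^\zeta+B^\zeta X)\in\CC(z)[X]$ vanishes at $\alpha$, and therefore at every conjugate of $\alpha$ over $\CC(z)$. As $n\geq2$, there is a conjugate $\alpha'\neq\alpha$. Both
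\[\beta=A^\zeta+B^\zeta\alpha\qquad\text{and}\qquad\beta'=A^\zeta+B^\zeta\alpha'\]
are roots of $P(\zeta z,X)$. So $\alpha,\alpha',\beta,\beta'$ all have height at most $\eta$. From
\[B^\zeta=\frac{\beta-\beta'}{\alpha-\alpha'},\qquad A^\zeta=\beta-B^\zeta\alpha,\]
we obtain $\hgt B^\zeta\leq4\eta$ and $\hgt A^\zeta\leq6\eta$.

This holds for every $\zeta\in\mu_m$. Corollary~\ref{cor:large} with $\delta=6\eta$ now gives $m\leq168\kappa^2\eta$, contradicting $m\geq M\eta$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:measure}

Put $d=[K:\QQ]$, $\sigma=-\log|x|>0$ and $y_k=x^{m_k}$, and keep the notation of Lemma~\ref{lem:values}. Unless stated otherwise, constants depend only on the chain, $K$ and $x$.

\subsection{Parts (a) and (b)}
If $B_k(y_k)=0$, then $v_{k+1}=0$ and $\xi=u_{k+1}\in K$. This proves (a).

For (b), let $g$ be a rational limit series. By Definition~\ref{def:chain}\ref{it:growth}, the $i$-th coefficient of $f_k$ takes finitely many values as $k$ varies. So $g\in K(z)$, it converges in the unit disc, and for every $T$ we have $f_k\equiv g\pmod{z^T}$ for infinitely many $k$. The numbers $\alpha_k=u_k+v_kg(y_k)\in K$ have height $O(m_k)$. For all large $k$ as above,
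\[\log|\xi-\alpha_k|\leq-(\sigma T-O(1))m_k,\]
with implied constants independent of $T$.

Suppose that $\xi\notin K$. Then, for every $w>0$, infinitely many $\alpha\in K$ satisfy $0<|\xi-\alpha|<e^{-w\,h(\alpha)}$. By \eqref{eq:liouvilleN}, $\xi$ is transcendental. Evaluating the minimal polynomials of these $\alpha$ at $\xi$ gives $w_d(\xi)=\infty$.

\subsection{The auxiliary polynomial}
From now on the chain is nondegenerate and $v_k\neq0$ for all $k$.

\begin{lemma}\label{lem:aux}
There are constants $c_2,c_3\geq1$ and $c_4,c_5>0$ with the following property. Let $N\geq d$ and $k$ satisfy $m_k\geq c_3N\log2N$. Then there is a nonzero $R\in\ZZ[z,X]$, of degree at most $N$ in each variable, such that $\log\|R\|\leq c_2N\log2N$ and
\[-c_5N^2m_k\leq\log|R(y_k,f_k(y_k))|\leq-c_4N^2m_k.\]
\end{lemma}

\begin{proof}
Put $\ell=N\log2N$ and $T_0=\lceil N^2/(2d)\rceil$. For $j\leq N$, the conjugates of the coefficient of $z^i$ in $f_k^j$ have modulus at most $(i+2)^{(c_0+1)N}$. In a fixed $\ZZ$-basis of $\mathcal O_K$, the condition $\ord R(z,f_k)\geq T_0$ amounts to $dT_0\leq(N+1)^2/2$ linear equations in the $(N+1)^2$ coefficients of $R$. These equations have integer coefficients of size $e^{O(\ell)}$. Siegel's lemma \cite[Lemma~2.9.1]{BG} gives a solution $R\neq0$ with $\log\|R\|=O(\ell)$.

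By Theorem~\ref{thm:zero},
\[R(z,f_k(z))=\sum_{i\geq T}e_iz^i,\qquad e_T\neq0,\qquad T_0\leq T\leq2C_0N^2.\]
Since $T+l+2\leq2^l(T+2)$, we can fix $c_2\geq2$ such that $\log\|R\|\leq c_2\ell$ and every conjugate of $e_{T+l}$ has modulus at most $\exp(c_2\ell(l+1))$, for all $l\geq0$. As $e_T$ is a nonzero algebraic integer of $K$, taking its norm gives $|e_T|\geq\exp(-dc_2\ell)$.

Choose $c_3\geq1$ with $\sigma c_3\geq4(d+2)c_2$. Then $m_k\geq c_3\ell$ implies
\[\sum_{l\geq1}|e_{T+l}||y_k|^l\leq2e^{2c_2\ell}|y_k|\leq|e_T|/2.\]
Consequently
\[\bigl|\log|R(y_k,f_k(y_k))|+T\sigma m_k\bigr|\leq dc_2\ell+\log2\leq\sigma m_k/2.\]
Since $T\geq1$, the lemma follows with $c_4=\sigma/(4d)$ and $c_5=4C_0\sigma$.
\end{proof}

\subsection{Approximation by algebraic numbers}

\begin{proposition}\label{prop:approx}
There is $C_2>0$ such that every algebraic number $\alpha$ of degree at most $n$ satisfies
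\[\log|\xi-\alpha|\geq-C_2n^2\bigl(h(\alpha)+n\log2n\bigr).\]
\end{proposition}

\begin{proof}
Let $N=\lambda n$, where the integer $\lambda\geq d$ will be fixed below. Let $k$ be the least index with
\[m_k\geq\max\bigl(h(\alpha),\,c_3N\log2N\bigr).\]
Then $m_k$ is at most $q$ times this maximum. Take $R$ from Lemma~\ref{lem:aux}, and set
\[\phi=f_k(y_k),\qquad\beta=\frac{\alpha-u_k}{v_k},\qquad E=R(y_k,\phi),\qquad\gamma=R(y_k,\beta).\]
We have $h(\beta)=O(m_k)$ by Lemma~\ref{lem:values}. By \eqref{eq:hpoly}, $h(\gamma)\leq c_6Nm_k$ with $c_6$ independent of $\lambda$. Since $\gamma\in K(\alpha)$, inequality \eqref{eq:liouvilleN} shows that
\[\gamma=0\qquad\text{or}\qquad\log|\gamma|\geq-dc_6\,nNm_k.\]
Fix $\lambda$ such that $c_4\lambda\geq dc_6+1$. By Lemma~\ref{lem:aux}, either $\gamma=0$ or $|\gamma|\geq2|E|$. In both cases
\[|\gamma-E|\geq|E|\geq\exp(-c_5N^2m_k).\]

Moreover $|\phi|=O(1)$, because $|y_k|\leq|x|<1$. So, if $|\beta-\phi|\leq1$, then
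\[|\gamma-E|\leq e^{O(N\log2N)}|\beta-\phi|.\]
Hence $\log|\beta-\phi|\geq-O(N^2m_k)$ in every case. Finally, $|\xi-\alpha|=|v_k||\beta-\phi|$, and $\log|v_k|\geq-O(m_k)$ by \eqref{eq:liouvilleN}. The result follows from $N=\lambda n$ and $m_k=O(h(\alpha)+n\log2n)$.
\end{proof}

\subsection{Part (c)}
First let $P$ be irreducible in $\ZZ[X]$, of degree $n\geq1$, and let $\mu$ be the logarithm of its Mahler measure. Let $\alpha$ be a root of $P$ nearest to $\xi$, so that $h(\alpha)=\mu/n$. Every other root $\alpha'$ satisfies $|\alpha-\alpha'|\leq2|\xi-\alpha'|$, and therefore
\[|P(\xi)|\geq2^{1-n}|P'(\alpha)|\,|\xi-\alpha|.\]
Since $H(P)\leq2^ne^\mu$, we have $h(P'(\alpha))=O(\mu+n)$. Thus $\log|P'(\alpha)|\geq-O(n(\mu+n))$ by \eqref{eq:liouvilleN}. Together with Proposition~\ref{prop:approx}, this gives
\[\log|P(\xi)|\geq-C_3\,n(\mu+n^2\log2n)\]
for a constant $C_3$.

For a general nonzero $P$ of degree at most $n$, we add these inequalities over its nonconstant irreducible factors. Their degrees sum to at most $n$, their Mahler measures are at most $(n+1)H(P)$, and the remaining constant factor has modulus at least $1$. This proves (c).\qed

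\appendix
\section{More examples}\label{app}

\subsection{Generalized Thue--Morse products}
For $\varepsilon_0,\varepsilon_1,\ldots\in\{\pm1\}$, put
\[f_k(z)=\prod_{i\geq0}\bigl(1+\varepsilon_{k+i}z^{2^i}\bigr)=(1+\varepsilon_kz)f_{k+1}(z^2).\]
The coefficients are $\pm1$ and form the sequences studied by Keane \cite{Ke}.

\begin{proposition}
Let $x$ be algebraic with $0<|x|<1$. Then $f_0(x)$ is an $S$-number if and only if the runs of $+1$ in $(\varepsilon_k)$ have bounded length.
\end{proposition}

\begin{proof}
If the runs are unbounded, then $1/(1-z)$ is a limit series and Theorem~\ref{thm:main}(b) applies. If they are bounded, every limit series is a product of the same kind with infinitely many signs $-1$. By Theorem~\ref{thm:main}(c), it suffices to show that such a product $\sum t(i)z^i$, with signs $\varepsilon'_k$ say, is not rational.

Otherwise $t$ ultimately has a period $2^au$, with $u$ odd. Since $t(2^k+i)=\varepsilon'_kt(i)$ for $i<2^k$, it has this period from the start. For $k\geq a$, the sequence $t_k(l)=t(2^kl)$ has the odd period $u$ and satisfies $t_k(2l+1)=\varepsilon'_kt_k(2l)$. Hence $t_k(l+1)=\varepsilon'_kt_k(l)$ for all $l$. This forces $\varepsilon'_k=1$ for all $k\geq a$, a contradiction.
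\end{proof}

\subsection{Sums of digits in mixed bases}

\begin{proposition}
Let $q_0,q_1,\ldots$ be a bounded sequence of integers, all at least $2$. Let $S(i)$ be the sum of the digits of $i$ in the mixed base $(q_0,q_1,\ldots)$. Then $\sum_iS(i)x^i$ is an $S$-number for every algebraic $x$ with $0<|x|<1$.
\end{proposition}

\begin{proof}
The series $f_k$ attached to the base $(q_k,q_{k+1},\ldots)$ satisfy
\[f_k(z)=\frac{z+2z^2+\cdots+(q_k-1)z^{q_k-1}}{1-z^{q_k}}+\frac{1-z^{q_k}}{1-z}\,f_{k+1}(z^{q_k}).\]
They form a chain in which no $B_k$ vanishes in the open unit disc. The coefficients of a limit series are again digit sums in a bounded mixed base, so they are unbounded and $O(\log i)$. A rational series with coefficients $O(\log i)$ has no pole in the open unit disc and only simple poles on its boundary, so its coefficients are bounded. Hence the chain is not degenerate, and Theorem~\ref{thm:main}(c) applies.
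\end{proof}

\end{document}
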